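\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\fr}{fr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniformization for metric surfaces]{A short proof of polyhedral approximation and uniformization for metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ntalampekos and Romney that every metric sphere, closed disk or plane of locally finite Hausdorff $2$-measure has a weakly $(4/\pi)$-quasiconformal parametrization by a standard domain. The metric need not be a length metric. The main step is a construction of approximating polyhedral metrics from a cover by small balls. It uses only the coarea inequality and classical topology, and it also gives the polyhedral approximation theorem for non-length surfaces of any topological type.
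\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, a \textit{metric surface} $(X,d)$ is a connected $2$-manifold, with or without boundary, together with a metric that induces its topology. Ntalampekos and Romney \cite{NR} showed that local finiteness of the Hausdorff $2$-measure is all that is needed to approximate such a surface by polyhedral surfaces of controlled area. From this they derived their main result, a uniformization theorem. Their approximation rests on a decomposition of $X$ into geodesic triangles, which is hard to produce when $d$ is not a length metric. The aim of this paper is to prove the uniformization theorem in full without using geodesics at all.

\subsection{Polyhedral approximation}
A \textit{polyhedral metric} on $X$ is the length metric obtained from a triangulation of $X$ by making each face a Euclidean triangle, with matching edge lengths.

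\begin{thm}\label{thm:approx}
Let $(X,d)$ be a metric surface of locally finite Hausdorff $2$-measure. There are metrics $d_n$ on $X$, each inducing the topology of $X$ and agreeing locally with a polyhedral metric, such that for an absolute constant $K$:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $d_n\to d$ uniformly on $X\times X$;
\item $\limsup_{n\to\infty}\HH^2_{d_n}(A)\leq K\HH^2_d(A)$ for every compact set $A\subset X$.
\end{enumerate}
\end{thm}

This gives the three conclusions of \cite[Thm.\ 1.1]{NR}, with the identity map serving both as the embedding and as the retraction required there.

The idea is as follows. Curves of total length $\ell$ in a ball $B$ of radius $r$ can be coned off with area about $r\ell$. By the coarea inequality, $B$ is separated from the exterior of $2B$ by curves with $r\ell\leq 2\HH^2(2B)$. Although $\HH^2$ need not be doubling, $X$ has a cover by small balls $B_i$ for which $\sum\HH^2(2B_i)$ is controlled by $\HH^2(X)$. Where the regions enclosed by the separating curves overlap, we give priority to the larger ball. Each surviving curve then borders only regions that come from balls no larger than its own. We attach isosceles triangles to both sides of the surviving curves and give the rest of the surface negligible area.

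\subsection{Uniformization of metric surfaces}
Let $\D$ be the open unit disk and $\widehat\C$ the Riemann sphere. A continuous map is \textit{proper} if preimages of compact sets are compact. It is \textit{cell-like} if each fiber is a continuum that can be contracted to a point within each of its neighborhoods. The main theorem is \cite[Thm.\ 1.2]{NR}.

\begin{thm}\label{thm:main}
Let $X$ be a metric surface of locally finite Hausdorff $2$-measure that is homeomorphic to $\widehat\C$, to $\br\D$, or to $\C$. Then there are a set $\Omega$, equal to $\widehat\C$ in the first case, to $\br\D$ in the second, and to one of $\D$, $\C$ in the third, and a continuous, surjective, proper, cell-like map $h\colon\Omega\to X$ such that
\[
\Mod\Gamma\leq\frac4\pi\Mod h(\Gamma)
\]
for every family $\Gamma$ of curves in $\Omega$.
\end{thm}

The constant $4/\pi$ cannot be lowered \cite[Example 2.2]{Raj}. We treat the three cases together, by taking a uniform limit of homeomorphisms onto $X$ or onto its one-point compactification.

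We do not revisit the further results of \cite{NR} on reciprocity and on parametrizing surfaces of other topological types. Nor do we reprove the supplement to \cite[Thm.\ 1.1]{NR} concerning length spaces, which is quoted there from \cite{NRlength}. None of these is part of Theorem \ref{thm:main} or is used in its proof.

\subsection{Previous results}
Theorem \ref{thm:main} leads to the uniformization theorems of Bonk--Kleiner \cite{BK} and Rajala \cite{Raj}; see the survey \cite{Nsurvey}. It was first obtained for length surfaces by Ntalampekos--Romney \cite{NRlength} and, for Jordan domains with rectifiable boundary in locally geodesic surfaces, by Meier--Wenger \cite{MW}. The variational method of \cite{MW} was developed further by Meier--Vikman--Wenger \cite{MVW}, who either assume that the surface is locally geodesic or appeal to \cite{NR}. We know of no proof of the general case that is independent of \cite{NR}.

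The argument in \cite{NR} adapts the Creutz--Romney triangulation theorem \cite{CR} to an extended length metric, with the help of the reciprocal lower bound on modulus \cite{RR,EBPC}. It then fills each triangle using a bi-Lipschitz embedding of metric triangles and a coarea-type estimate for Sobolev functions. Additional constructions handle the boundary and glue local parametrizations in the non-compact case. All of these ingredients are absent here, and we use no result from \cite{NR} or \cite{NRlength}.

Several ideas are borrowed. The plan of approximating, uniformizing and passing to a limit is that of \cite{NRlength,NR}. Selecting balls of controlled growth and coning off their boundaries is a familiar method in filling problems, going back to Gromov \cite{Gro}; see also \cite{Wen,LLNR}. The use of Moore's triod theorem to describe level sets follows \cite{ABC,Nlevel}. Equicontinuity comes from the Courant--Lebesgue argument, which is also used in \cite{MW}. The passage to the constant $4/\pi$ through John ellipses is due to Rajala \cite[Sect.\ 14]{Raj} and Romney \cite{Rom}, and appears for non-injective maps in \cite[Sect.\ 6.1]{NR}; we include the proof. What is new is the construction in Section \ref{sec:approx}, together with the simplifications it allows in Section \ref{sec:unif}.

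\subsection{Outline}
Section \ref{sec:prelim} lists the standard facts that we quote. Section \ref{sec:approx} constructs the polyhedral metrics and proves Theorem \ref{thm:approx}. Section \ref{sec:unif} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric spaces}
From now on $(X,d)$ is a metric surface whose Hausdorff $2$-measure $\mu=\HH^2_d$ is locally finite. Hausdorff measures are normalized to agree with Lebesgue measure in Euclidean space. Balls are open, $2B(x,r)$ means $B(x,2r)$, and $N_\varepsilon(A)$ is the open $\varepsilon$-neighborhood of $A$. If $A$ is compact, then $\mu(N_\varepsilon(A))\to\mu(A)$ as $\varepsilon\to0$, by local compactness. The symbols $\partial$ and $\Int$ refer to the boundary and interior of a manifold, and $\fr W=\br W\setminus W$ is the frontier of an open set $W$.

We use the coarea inequality \cite[2.10.25]{Fed} in the following form. If $f\colon X\to\R$ is $1$-Lipschitz, $k\in\{1,2\}$, and $A$ is a Borel set with $\HH^k(A)<\infty$, then
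\begin{equation}\label{eq:coarea}
\int_\R\HH^{k-1}(A\cap f^{-1}(t))\,dt\leq2\HH^k(A).
\end{equation}

The \textit{modulus} $\Mod\Gamma$ of a curve family is the infimum of $\int\varrho^2\,d\HH^2$ over all \textit{admissible} $\varrho$, that is, all Borel functions $\varrho\geq0$ with $\int_\gamma\varrho\,ds\geq1$ for each locally rectifiable $\gamma\in\Gamma$.

\subsection{Topology of surfaces}
A \textit{triod} is a union of three arcs that share an endpoint and are otherwise disjoint. We need four classical facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A continuum of finite $\HH^1$-measure that contains no triod is a point, an arc, or a Jordan curve. (It is locally connected by \cite{EH}; for locally connected continua see \cite[Ch.\ VIII]{Nad}.)
\item\label{T2} A family of pairwise disjoint triods in the plane is countable \cite{Moore}.
\item\label{T3} If a compact subset of a closed disk separates two points of the disk, then so does one of its components \cite[\S57]{Kur}.
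\item\label{T4} Consider a locally finite family of arcs and Jordan curves in $X$, each of which meets $\partial X$ and every other member in a finite set. Then $X$ has a triangulation whose $1$-skeleton contains all of them.
\end{enumerate}
The last fact is a standard consequence of the theorems of Schoenflies and Rad\'o \cite[Chs.\ 8--10]{Moise}. The union of the curves and $\partial X$ is a locally tame graph. One cuts along it, triangulates the resulting surfaces with boundary, and subdivides so that the triangulations match along the cuts.

\subsection{Metric Sobolev spaces}
Let $\Omega$ be a domain in $\widehat\C$ or the closed disk $\br\D$. By conformal invariance, it makes no difference below whether we use the spherical metric or, away from $\infty$, the Euclidean one. Integrals over subsets of $\Omega$ are taken with respect to area.

Fix a dense sequence $\{y_j\}$ in $X$. Given a continuous map $h\colon\Omega\to X$, put $u_j=d(h(\cdot),y_j)$. We call $h$ a \textit{Sobolev map} if every $u_j$ lies in $W^{1,2}_{\mathrm{loc}}(\Int\Omega)$ and $g_h=\sup_j|\nabla u_j|$ is square integrable on compact subsets of $\Omega$. In that case
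\[
s_z(v)=\sup_j|\nabla u_j(z)\cdot v|
\]
is a seminorm on $\R^2$ for a.e.\ $z$, and $g_h(z)=\|s_z\|$, where $\|s\|=\max_{|v|=1}s(v)$. The \textit{Jacobian} of a seminorm $s$ is $J(s)=\pi/|\{s\leq1\}|$, where $|\cdot|$ denotes area. Thus $J(s)=0$ unless $s$ is a norm. Sobolev maps have the following properties.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For every locally rectifiable curve $\gamma$ in $\Omega$ outside a family of modulus zero, $h\circ\gamma$ is locally rectifiable and
\[
\int_{h\circ\gamma}\varrho\,ds\leq\int_\gamma(\varrho\circ h)\,g_h\,ds
\]
for all Borel functions $\varrho\colon X\to[0,\infty]$. See \cite[Sects.\ 6.3, 7.1, 7.4]{HKST}. For $\Omega=\br\D$, first extend $h$ to $\widehat\C$ by reflection.
\item\label{S2} There is a Borel set $\Omega_0\subset\Int\Omega$ of full measure such that
\[
\int_AJ(s_z)=\int_X\#(A\cap h^{-1}(y))\,d\mu(y)
\]
for all Borel sets $A\subset\Omega_0$. This is the area formula \cite[Thm.\ 7]{Kir}, \cite[Thm.\ 3.2]{Kar}, since $s_z$ is the approximate metric derivative of $h$ almost everywhere; see \cite[Thm.\ 3.5]{AK} and \cite[Prop.\ 4.3]{LW}.
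\end{enumerate}

Finally, the unit ball $C$ of a norm on $\R^2$ contains a unique ellipse $E$ of maximal area, the \textit{John ellipse}. It is centered at $0$, depends continuously on the norm, and satisfies
\begin{equation}\label{eq:john}
|C|\leq\frac4\pi|E|;
\end{equation}
see \cite[Lectures 3 and 6]{Ball}.

\section{Polyhedral approximation}\label{sec:approx}

Both theorems will be deduced from the next statement, in which $K=64000$.

\begin{prop}\label{prop:metric}
For each $\varepsilon>0$ there is a polyhedral metric $\sigma$ on $X$ with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{i} For every $1$-Lipschitz function $f\colon(X,d)\to\R$ there is a $1$-Lipschitz function $\widetilde f\colon(X,\sigma)\to\R$ with $|f-\widetilde f|\leq\varepsilon$. In particular, $d\leq\sigma+2\varepsilon$.
\item\label{ii} $\HH^2_\sigma(A)\leq K\bigl(\mu(N_\varepsilon(A))+\varepsilon\bigr)$ for every $A\subset X$.
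\end{enumerate}
\end{prop}

\subsection{Covering by balls}

\begin{lemm}\label{lemm:cover}
For each $\varepsilon>0$ there is a countable cover of $X$ by balls $B_i=B(x_i,r_i)$ with $r_i<\varepsilon/8$ such that the family $\{2B_i\}$ is locally finite, each $2B_i$ lies in a closed topological disk, and
\[
\sum_{2B_i\subset V}\mu(2B_i)\leq2000\,\mu(V)+\varepsilon\qquad\text{for every open set }V\subset X.
\]
\end{lemm}

\begin{proof}
Let $Y\subset X$ be compact, $U\supset Y$ open, and $\eta>0$. Choose $\delta<\varepsilon/8$ so small that, for every $x\in Y$, the ball $B(x,2\delta)$ lies in $U$ and in some closed topological disk. We first cover $Y$ by finitely many balls $B_i$, centered in $Y$ and of radius less than $\delta$, such that for all open $V$
\begin{equation}\label{eq:localcover}
\sum_{2B_i\subset V}\mu(2B_i)\leq1000\,\mu(V\cap U)+\eta.
\end{equation}

Call $x\in Y$ \textit{doubling} if $\mu(B(x,2r))\leq1000\,\mu(B(x,r/5))$ for arbitrarily small $r$. By the $5r$-covering lemma \cite[Thm.\ 1.2]{Hei}, the doubling points are covered by countably many balls $B(x_i,r_i)$ that satisfy this inequality, have $r_i<\delta$, and for which the balls $B(x_i,r_i/5)$ are disjoint. These balls contribute at most $1000\,\mu(V\cap U)$ to the sum in \eqref{eq:localcover}.

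If $x\in Y$ is not doubling, then $\mu(B(x,r/10))\leq10^{-3}\mu(B(x,r))$ for all small $r$. Iterating, we find that $x$ belongs to one of the sets
\[
Y_m=\{x\in Y:\mu(B(x,r))\leq mr^3\text{ for }0<r<1/m\},\qquad m\geq1.
\]
Since $\HH^2(Y)<\infty$, there is a number $M$ such that, for every $\tau>0$, the set $Y_m$ can be covered by countably many balls $B_j'$ centered in $Y_m$ whose radii satisfy $r_j'<\tau$ and $\sum(r_j')^2\leq M$. For $\tau<\min\{\delta,1/(2m)\}$ we obtain $\sum\mu(2B_j')\leq8m\tau M$. We choose $\tau$ so that this is less than $2^{-m}\eta$. All the balls selected so far form an open cover of $Y$, and any finite subcover satisfies \eqref{eq:localcover}.

Now take a proper continuous function $\beta\colon X\to[0,\infty)$. For $n\geq0$, apply the above with $Y=\beta^{-1}([n,n+1])$, $U=\beta^{-1}((n-\frac12,n+\frac32))$ and $\eta=2^{-n-1}\varepsilon$. These sets $U$ form a locally finite family, and no point lies in more than two of them. Summing \eqref{eq:localcover} over $n$ proves the lemma.
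\end{proof}

\subsection{Separating curves}

\begin{lemm}\label{lemm:curves}
Let $B=B(x,r)$ be a ball such that $2B$ lies in a closed topological disk $D\subset X$, and let $L\subset X$ be compact with $\HH^1(L)<\infty$. Then there are an open set $W$ and a finite disjoint union $H\subset2B$ of arcs and Jordan curves such that $H\cap(L\cup\partial X)$ is finite and
\[
B\subset W\subset2B,\qquad\fr W\subset H,\qquad r\,\HH^1(H)\leq2\mu(2B).
\]
\end{lemm}

\begin{proof}
For $r<t<2r$ let $S_t=\{y:d(x,y)=t\}$, a compact subset of $D$. Identify $D$ with $\br\D$ topologically. Let $S_t^*\subset\C$ be the union of $S_t$ and the radial segments $[z,2z]$ with $z\in S_t\cap\partial\D$. The sets $S_t^*$ are pairwise disjoint, so by \ref{T2} only countably many of them contain a triod. By \eqref{eq:coarea}, we can therefore fix $t$ such that $S_t^*$ contains no triod, $S_t\cap L$ is finite, and $r\,\HH^1(S_t)\leq2\mu(2B)$.

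By \ref{T1}, each component of $S_t$ is a point, an arc, or a Jordan curve. No arc in $S_t$ meets $\partial\D$ at a point $z$ other than its endpoints, since it would form a triod with $[z,2z]$. As $D\cap\partial X\subset\partial D$, each component of $S_t$ meets $\partial X$ in at most two points.

Consider the compact sets $P=\{y\in D:d(x,y)\leq r\}$ and $Q=D\setminus2B$. By \ref{T3}, each pair $(a,b)\in P\times Q$ is separated in $D$ by a component of $S_t$. This component is not a point, and it also separates all pairs near $(a,b)$. By compactness, finitely many components suffice for all pairs in $P\times Q$. Let $H$ be their union, and let $W$ be the union of the components of $D\setminus H$ that meet $P$. Then $B\subset W\subset2B$. The set $W$ is open in $D$ and contained in $2B$, so it is open in $X$. It is also closed in $D\setminus H$, so $\fr W\subset H$.
\end{proof}

\subsection{Construction of the polyhedral metric}

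\begin{proof}[Proof of Proposition \ref{prop:metric}]
Let $B_1,B_2,\dots$ be the balls from Lemma \ref{lemm:cover}. Apply Lemma \ref{lemm:curves} to them in turn, with $L=H_1\cup\dots\cup H_{i-1}$ at the $i$-th stage, to obtain sets $W_i$ and $H_i$. By \ref{T4}, $X$ has a triangulation whose $1$-skeleton contains every $H_i$.

\step{Step 1: Coloring the triangles.}
An open triangle is connected and avoids $\fr W_i$, so it is either contained in $W_i$ or disjoint from it. It lies in at least one $W_i$, and in only finitely many. Among these indices, select the one with the largest radius $r_i$, breaking ties in favor of the smallest index, and call it the \textit{color} of the triangle. Triangles of color $i$ lie in the compact set $\br{W_i}$, so there are finitely many of them.

Let $G$ be the union of the edges shared by triangles of different colors. Suppose that the colors along an edge $e\subset G$ are $k$ and $j$, where $k$ has priority over $j$. The open triangle of color $j$ is then disjoint from $W_k$. Hence
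\begin{equation}\label{eq:priority}
e\subset\fr W_k\subset H_k\qquad\text{and}\qquad r_j\leq r_k.
\end{equation}
We say that $e$ is \textit{charged} to $k$.

Now pass to the barycentric subdivision, keeping the colors and the charges. Afterwards each triangle has at most two vertices in $G$, and if it has two, then the edge joining them lies in $G$. All triangles containing a given vertex or edge that does not lie in $G$ have the same color, and we assign this color to the vertex or edge.

\step{Step 2: Edge lengths.}
Let $0<\eta_i\leq8r_i$ be numbers to be chosen shortly. We give an edge with endpoints $v,w$ the length
\[
\lambda(v,w)=
\begin{cases}
2d(v,w)&\text{if it lies in }G,\\
8r_i&\text{if it has color $i$ and exactly one endpoint in }G,\\
\eta_i&\text{if it has color $i$ and no endpoint in }G.
\end{cases}
\]
A triangle of color $i$ with two, one, or no vertices in $G$ then has side lengths
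\[
(2d(v,w),\,8r_i,\,8r_i),\qquad(\eta_i,\,8r_i,\,8r_i),\qquad\text{or}\qquad(\eta_i,\,\eta_i,\,\eta_i),
\]
respectively. In the first case $d(v,w)\leq4r_i$, because $v,w\in\br{W_i}$. So in each case these are the sides of an isosceles Euclidean triangle whose base is no longer than its legs. Let $\sigma$ be the resulting polyhedral metric. We choose $\eta_i$ so small that the triangles of color $i$ of the second and third kinds have total $\sigma$-area at most $2^{-i}\varepsilon$.

\step{Step 3: Approximation of Lipschitz functions.}
For a vertex $v$, put $p(v)=v$ if $v\in G$, and $p(v)=x_i$ if $v\notin G$ has color $i$. Checking the three kinds of edges, we see that $d(p(v),p(w))\leq\frac12\lambda(v,w)$ whenever $v,w$ are adjacent.

Given a $1$-Lipschitz function $f$ on $(X,d)$, let $\widetilde f$ be the function that is affine on each Euclidean triangle and has $\widetilde f(v)=f(p(v))$ at the vertices. Consider a triangle with legs of length $a$. The slope of $\widetilde f$ along its base is at most $1/2$. The values of $\widetilde f$ at the apex and at the midpoint of the base differ by at most $a/2$, and the altitude is at least $\sqrt3a/2$. Thus $|\nabla\widetilde f|^2\leq\frac14+\frac13<1$ on every triangle, and $\widetilde f$ is $1$-Lipschitz for $\sigma$.

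A triangle $T$ of color $i$ lies within $d$-distance $2r_i$ of $x_i$, and so do the three points $p(v)$ associated with its vertices. On $T$, the function $\widetilde f$ is a convex combination of the three values $f(p(v))$. Hence $|f-\widetilde f|\leq4r_i<\varepsilon$ on $T$. This proves \ref{i}; the inequality $d\leq\sigma+2\varepsilon$ follows by taking $f=d(\cdot,y)$.

\step{Step 4: The area estimate.}
The triangles of the second and third kinds have total area at most $\varepsilon$. Let $T$ be a triangle of the first kind, with color $i$ and with base $e$ charged to $k$. By \eqref{eq:priority} we have $r_i\leq r_k$. The $d$-distance between the endpoints of $e$ is at most $\HH^1_d(e)$, so
\[
\HH^2_\sigma(T)\leq\tfrac12\cdot2\HH_d^1(e)\cdot8r_i\leq8r_k\HH_d^1(e).
\]
The edges charged to $k$ lie in $H_k$, and each is the base of two triangles. The total area of these triangles is therefore at most $16r_k\HH^1_d(H_k)\leq32\mu(2B_k)$.

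If $T$ meets $A$, then some point of $A$ is within distance $4r_i+2r_k\leq6r_k$ of $x_k$. Since $8r_k<\varepsilon$, it follows that $2B_k\subset N_\varepsilon(A)$. Lemma \ref{lemm:cover} now gives
\[
\HH^2_\sigma(A)\leq\varepsilon+32\sum_{2B_k\subset N_\varepsilon(A)}\mu(2B_k)\leq64000\,\mu(N_\varepsilon(A))+33\varepsilon,
\]
which proves \ref{ii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Apply Proposition \ref{prop:metric} with $\varepsilon=1/n$. Put $d'(x,y)=\sup_f|\widetilde f(x)-\widetilde f(y)|$, where $f$ ranges over the $1$-Lipschitz functions on $(X,d)$. This is a pseudometric with $d'\leq\sigma$ and $|d'-d|\leq2\varepsilon$. Then
\[
d_n=\max\{d',\min\{\sigma,\varepsilon\}\}
\]
is a metric with $|d_n-d|\leq2\varepsilon$, and $d_n(x,y)=\sigma(x,y)$ whenever one of these two numbers is less than $\varepsilon$. In particular $\HH^2_{d_n}=\HH^2_\sigma$, so the area bound follows from \ref{ii}.
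\end{proof}

\section{Uniformization}\label{sec:unif}

In this section $X$ is homeomorphic to $\widehat\C$, $\br\D$, or $\C$.

\subsection{Passing to the limit}

\begin{prop}\label{prop:limit}
There is a surjective, proper, cell-like Sobolev map $h\colon\Omega\to X$ such that
\begin{equation}\label{eq:energy}
\int_Ag_h^2\leq K\mu(h(A))\qquad\text{for every compact set }A\subset\Omega.
\end{equation}
Here $\Omega$ is $\widehat\C$, $\br\D$, or a simply connected proper subdomain of $\widehat\C$, according as $X$ is homeomorphic to $\widehat\C$, $\br\D$, or $\C$.
\end{prop}

\begin{proof}
Let $\Sigma=\br\D$ if $X$ is a closed disk, and $\Sigma=\widehat\C$ otherwise. With the spherical metric $\chi$, the space $\Sigma$ is a round hemisphere or sphere. Its small balls are contractible and have connected complements. For small $r$, the set $C(z,r)=\{w\in\Sigma:\chi(z,w)=r\}$ is a circle or a circular arc of length at most $2\pi r$.

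Let $\widehat X=X$ if $X$ is compact, and otherwise let $\widehat X=X\cup\{\infty\}$ be the one-point compactification. We transfer $\chi$ to $\widehat X$ by a fixed homeomorphism. On each compact subset of $X$, the metrics $d$ and $\chi$ are uniformly equivalent. Let $X_n\subset X$ be compact sets such that every compact subset of $X$ lies in $X_n$ for all large $n$.

\step{Step 1: Conformal parametrizations.}
Let $\sigma_n$ be the metric from Proposition \ref{prop:metric} with $\varepsilon=1/n$. It makes $X$ a Riemann surface, possibly with boundary, on which $\sigma_n$ is a conformal metric that is smooth away from the vertices. The classical uniformization theorem gives a conformal homeomorphism $\varphi_n$ onto $X$, defined on $\Sigma$ if $X$ is compact and on $\C$ or $\D$ if it is not. In the latter case, precompose $\varphi_n$ with a radial homeomorphism from $\C$ onto its domain that is the identity near $\varphi_n^{-1}(X_n)$, and send $\infty$ to $\infty$.

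In every case we now have a homeomorphism $\varphi_n\colon\Sigma\to\widehat X$ that is conformal near $\varphi_n^{-1}(X_n)$. Fix distinct points $a_1,a_2,a_3\in\Sigma$ and distinct points $b_1,b_2,b_3\in\widehat X$, on the boundaries if $X$ is a disk. After precomposing with a conformal or anticonformal automorphism of $\Sigma$, we may assume that $\varphi_n(a_k)=b_k$ for $k=1,2,3$.

On $\varphi_n^{-1}(X_n)$, apart from the finitely many preimages of vertices, the length element of $\sigma_n$ pulls back to $\rho_n\,ds$ for a continuous function $\rho_n$. Put $\rho_n=0$ elsewhere. By Proposition \ref{prop:metric},
\begin{equation}\label{eq:area}
\int_{\varphi_n^{-1}(Y)}\rho_n^2\leq K\bigl(\mu(N_{1/n}(Y))+1/n\bigr)
\end{equation}
for every compact $Y\subset X$, and
\begin{equation}\label{eq:length}
d(\varphi_n(a),\varphi_n(b))\leq\int_\gamma\rho_n\,ds+2/n
\end{equation}
for every circular arc $\gamma\subset\varphi_n^{-1}(X_n)$ from $a$ to $b$ that avoids those finitely many points.

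\step{Step 2: Equicontinuity.}
Fix a small $\tau>0$, with $2\tau<\chi(b_k,b_l)$ for $k\neq l$. Let $Y=X$ if $X$ is compact, and $Y=\widehat X\setminus B_\chi(\infty,\tau/4)$ otherwise. Every curve in $\widehat X$ of $\chi$-diameter at least $\tau$ has a subcurve in $Y$ whose endpoints are at $\chi$-distance $\tau/4$. Indeed, start at a point of the curve, chosen outside $B_\chi(\infty,\tau/2)$ in the non-compact case, and follow the curve until the distance from that point first equals $\tau/4$. Since $Y$ is compact, the two endpoints are at $d$-distance at least some $c=c(\tau)>0$.

For all large $n$ we have $Y\subset X_n$ and $2/n\leq c/2$, and the right side of \eqref{eq:area} is at most a constant $M=M(\tau)$. Choose a small $\delta>0$ such that $c^2\log(1/\delta)>16\pi M$ and $2\sqrt\delta<\chi(a_k,a_l)$ for $k\neq l$. We claim that for all such $n$ and each $z\in\Sigma$ there is $r\in(\delta,\sqrt\delta)$ for which $\varphi_n(C(z,r))$ has $\chi$-diameter less than $\tau$. If not, then \eqref{eq:length} and the Cauchy--Schwarz inequality give
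\[
\frac{c^2}{4}\leq2\pi r\int_{C(z,r)\cap\varphi_n^{-1}(Y)}\rho_n^2\,ds
\]
for all but finitely many $r\in(\delta,\sqrt\delta)$. Dividing by $r$ and integrating, we get $c^2\log(1/\delta)\leq16\pi M$, a contradiction.

For such an $r$, the curve $\varphi_n(C(z,r))$ lies in a $\chi$-ball $\Delta$ of radius $\tau$. The set $\varphi_n^{-1}(\widehat X\setminus\Delta)$ is connected, avoids $C(z,r)$, and contains at least two of the points $a_k$. The ball $B_\chi(z,r)$ contains at most one of these points, so it is disjoint from that set. Hence $\varphi_n(B_\chi(z,\delta))\subset\Delta$. As each of the finitely many remaining maps $\varphi_n$ is uniformly continuous, the sequence is equicontinuous. After passing to a subsequence, $\varphi_n$ converges uniformly with respect to $\chi$ to a continuous surjection $h\colon\Sigma\to\widehat X$.

\step{Step 3: Topology of the limit.}
For $y\in\widehat X$, small $t>0$, and large $n$,
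\[
h^{-1}(y)\subset\varphi_n^{-1}(B_\chi(y,t))\subset h^{-1}(B_\chi(y,2t)).
\]
The middle set is contractible. By compactness, the last set lies in any prescribed neighborhood of $h^{-1}(y)$ once $t$ is small. So the compact set $h^{-1}(y)$ can be contracted within each of its neighborhoods, and in particular it is connected.

Let $\Omega=h^{-1}(X)$. The restriction $h\colon\Omega\to X$ is surjective, proper, and cell-like. If $X$ is compact, then $\Omega=\Sigma$. Otherwise $\Omega$ is open, and it is connected because $h$ is a closed surjection with connected fibers. Its complement is the continuum $h^{-1}(\infty)$, so it is simply connected.

\step{Step 4: The energy estimate.}
Let $A\subset\Omega$ be compact. Every neighborhood of $h(A)$ contains $\varphi_n(A)$ for large $n$. Hence $\varphi_n(A)\subset X_n$ for large $n$, the convergence $\varphi_n\to h$ on $A$ is uniform with respect to $d$, and \eqref{eq:area} gives
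\[
\limsup_{n\to\infty}\int_A\rho_n^2\leq K\mu(h(A)).
\]
After passing to a further subsequence, $\rho_n$ converges weakly in $L^2(A)$, for every compact $A\subset\Omega$, to a function $\rho$ satisfying $\int_A\rho^2\leq K\mu(h(A))$.

Fix $j$, let $f=d(\cdot,y_j)$, and let $\widetilde f_n$ be the corresponding $1$-Lipschitz function on $(X,\sigma_n)$. Let $U$ be an open set with compact closure in $\Int\Omega$. For large $n$, the function $v_n=\widetilde f_n\circ\varphi_n$ is continuous on $U$, locally Lipschitz outside a finite set, and satisfies $|\nabla v_n|\leq\rho_n$ a.e. Thus $v_n$ is bounded in $W^{1,2}(U)$. It converges uniformly to $u_j=f\circ h$. Therefore $u_j\in W^{1,2}(U)$ and $\nabla v_n\to\nabla u_j$ weakly. The inequality $|\nabla v_n|\leq\rho_n$ is a closed convex condition on the pair $(\nabla v_n,\rho_n)$, so it passes to the weak limit. We conclude that $g_h\leq\rho$ a.e., which proves \eqref{eq:energy}.
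\end{proof}

\subsection{Minimizing dilatation}
It remains to improve the constant by a quasiconformal change of variables.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h\colon\Omega\to X$ be the map from Proposition \ref{prop:limit}, and let $s_z$ be its seminorms.

\step{Step 1: Two consequences of the area formula.}
By \ref{S1}, almost every small circle about a given point of $\Int\Omega$ has rectifiable image. So $\Int\Omega$ has a countable basis of round disks whose boundary circles lie in $\Int\Omega$ and have rectifiable images. The union of these images is a $\mu$-null set. A fiber of $h$ is connected, so if it meets $\Int\Omega$ and has more than one point, then it meets one of these circles. Consequently $\#(\Omega_0\cap h^{-1}(y))\leq1$ for $\mu$-a.e.\ $y$, and \ref{S2} gives
\begin{equation}\label{eq:jac}
\int_{h^{-1}(F)}J(s_z)\leq\mu(F)\qquad\text{for every Borel set }F\subset X.
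\end{equation}
In the other direction, \eqref{eq:energy} and \ref{S2} give $\int_Ag_h^2\leq K\mu(h(A))\leq K\int_AJ(s_z)$ for every compact $A\subset\Omega_0$. Hence
\begin{equation}\label{eq:dist}
\|s_z\|^2\leq KJ(s_z)\qquad\text{for a.e.\ }z\in\Omega.
\end{equation}
In particular, almost every $s_z$ is either zero or a norm.

\step{Step 2: Straightening the John ellipses.}
Let $E_z$ be the John ellipse of $s_z$ when $s_z$ is a norm, and the unit disk otherwise. This is a measurable field of ellipses, and we check that its eccentricity is essentially bounded. Let $s$ be a norm satisfying \eqref{eq:dist}, scaled so that $\|s\|=1$. Its unit ball $C$ contains the unit disk and has area at most $\pi K$. If $v\in C$, then by convexity $C$ contains a rhombus of area $2|v|$, so $|v|\leq\pi K/2$. Thus the John ellipse has area at least $\pi$ and major semi-axis at most $\pi K/2$, which bounds the ratio of its axes.

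By the measurable Riemann mapping theorem \cite[Ch.\ 5]{AIM}, there is a quasiconformal homeomorphism $\psi\colon\Omega'\to\Omega$ such that $D\psi(w)^{-1}E_{\psi(w)}$ is a round disk for a.e.\ $w$. After composing with a Riemann map, we may take $\Omega'=\widehat\C$ if $\Omega=\widehat\C$, $\Omega'=\br\D$ if $\Omega=\br\D$, and $\Omega'=\D$ or $\C$ otherwise. For $\br\D$ we use Carath\'eodory's theorem to extend the Riemann map to the boundary. The map $h'=h\circ\psi$ is continuous, surjective, proper, and cell-like.

Quasiconformal maps preserve null sets and the class $W^{1,2}_{\mathrm{loc}}$, and they obey the chain rule and the change of variables formula \cite[Ch.\ 3]{AIM}. Applying this to the functions $u_j$, we see that the seminorms of $h'$ are $s'_w=s_{\psi(w)}\circ D\psi(w)$. For a.e.\ $w$, either $s'_w=0$, or $s_w'$ is a norm whose John ellipse is a round disk, of radius $r$ say. In the second case $\|s'_w\|\leq1/r$, while $J(s'_w)\geq\pi/(4r^2)$ by \eqref{eq:john}. In both cases
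\[
g_{h'}(w)^2\leq\frac4\pi J(s'_w)=\frac4\pi J(s_{\psi(w)})\,|\det D\psi(w)|.
\]
Changing variables and using \eqref{eq:jac}, we obtain
\begin{equation}\label{eq:sharp}
\int_{(h')^{-1}(F)}g_{h'}^2\leq\frac4\pi\mu(F)\qquad\text{for every Borel set }F\subset X.
\end{equation}
In particular, $g_{h'}$ is square integrable on compact subsets of $\Omega'$, so $h'$ is a Sobolev map.

\step{Step 3: The modulus inequality.}
Let $\Gamma$ be a curve family in $\Omega'$ and let $\varrho$ be admissible for $h'(\Gamma)$. By \ref{S1}, the function $(\varrho\circ h')g_{h'}$ is admissible for $\Gamma$ once a subfamily of modulus zero is removed. Hence, by \eqref{eq:sharp},
\[
\Mod\Gamma\leq\int_{\Omega'}(\varrho\circ h')^2g_{h'}^2\leq\frac4\pi\int_X\varrho^2\,d\mu.
\]
Taking the infimum over $\varrho$ shows that $h'\colon\Omega'\to X$ is the required map.
\end{proof}

\end{document}
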